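\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\rnbhd}[1]{\mathfrak N(#1)}
\newcommand{\geoint}{\mathcal I}
\newcommand{\Kl}{\mathtt K}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\title[Nested twice-punctured tori]{Nested twice-punctured tori in hyperbolic knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hyperbolic knot exterior in the $3$-sphere contains at most five disjoint, non-isotopic, nested essential twice-punctured tori with an integral slope. The bound is sharp. It closes the gap between the upper bound six of Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato and the examples of Eudave-Mu\~noz and Teragaito. Six such tori would force the knot to lie on the canonical torus of an Eudave-Mu\~noz knot, and we exclude this by means of an infinite family of essential annuli in a genus two handlebody exterior.
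\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Dehn surgery on a hyperbolic knot in the $3$-sphere $\sphere$ may create incompressible tori. For non-integral slopes, Gordon-Luecke \cite{GorLue:04} show that this happens only for the knots of Eudave-Mu\~noz \cite{Eud:02}. For integral slopes there is no classification, and Motegi asks whether the number of JSJ-pieces in the resulting manifold has a universal bound; see Tsutsumi \cite{Tsu:03}. Each new torus meets the knot exterior in a punctured torus, so the question leads to counting disjoint punctured tori.

For once-punctured tori, Tsutsumi \cite{Tsu:03} gives the bound seven, and Valdez-S\'anchez \cite{Val:19} the sharp bound five. For twice-punctured tori, Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato \cite{AraRamRod:23} prove that a nested family has at most six members, and conjecture the bound four. Eudave-Mu\~noz and Teragaito \cite{EudTer:23} then construct nested families with five members, and propose five as the optimal bound for tori of any kind. Whether six nested twice-punctured tori can occur has been left open.

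The present paper shows that they cannot. A twice-punctured torus closes up to a genus two surface through the knot, and this allows us to use the work of Koda-Ozawa-Wang \cite{KodOzaWan:24} on essential annuli in genus two handlebody exteriors. They show that an annulus whose boundary meets every meridian disk lies in an I-bundle in the exterior. When the I-bundle is over a once-punctured Klein bottle, twisting yields infinitely many annuli, and almost all of them come from Eudave-Mu\~noz knots.

Given six tori, we find two disjoint handlebodies with three tori each. An Euler characteristic count shows that the region between them is a product away from one solid torus, whose frontier is an annulus of the above kind. The distant members of the infinite family then determine how the two handlebodies are glued, and we show that this gluing leaves no room for the knot.

The reduction to surfaces of Euler characteristic $-1$ by a $\partial$-compression comes from \cite{AraRamRod:23}, which builds on \cite{Tsu:03} and \cite{Val:19}; Eudave-Mu\~noz knots also appear in the argument of \cite{Val:19}. The count uses Gabai's thin position \cite{Gab:87} in the manner of Gordon-Luecke \cite{GorLue:87}. We do not treat non-nested families or tori with more punctures, and Motegi's question itself is not answered here.

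\section{Preliminaries and Main results}\label{sec:prelim}

\subsection*{Nested tori}
Let $K\subset\sphere$ be a knot with exterior $E(K)$. A twice-punctured torus in $E(K)$ with a non-meridional slope is separating, since a connected non-separating surface represents a generator of $H_2(E(K),\partial E(K))$ and so has an odd number of boundary components. Disjoint such tori $T_1,\dots,T_n$ are \emph{nested} if $T_j$ separates $T_i$ from $T_k$ whenever $i<j<k$.

\begin{theorem}\label{teo:main}
The exterior of a hyperbolic knot in $\sphere$ contains at most five mutually disjoint, non-isotopic, nested essential twice-punctured tori with an integral slope.
\end{theorem}

The knots $\tilde K(\ell,m,n,p,q)$ of \cite{EudTer:23} attain the bound, both here and in the following consequence.

\begin{corollary}\label{cor:surgery}
Suppose an integral surgery on a hyperbolic knot in $\sphere$ contains $n$ mutually disjoint, non-parallel, nested incompressible tori, each meeting the dual knot twice. Then $n\leq 5$.
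\end{corollary}

\subsection*{Curves on handlebodies}
Let $c$ be a curve in the boundary of a $3$-manifold $H$. We write $H[c]$ for $H$ with a $2$-handle attached along $c$. To \emph{attach a root} of order $m\geq 2$ along $c$ is to glue a solid torus $U$ to $H$ along an annular neighborhood of $c$ that winds $m$ times around $U$. The core of the complementary annulus in $\partial U$ is again denoted by $c$.

Suppose $H$ is a genus two handlebody. Then $c$ is \emph{primitive} if it belongs to a basis of $\pi_1(H)$, a \emph{power} if it is a non-trivial proper power in $\pi_1(H)$, and \emph{disk-busting} if it meets every essential disk. Two disjoint primitive curves are \emph{basic} if a disk separates them. The following facts are found in \cite[Section 3]{Val:19} and \cite[Section 2]{AraRamRod:23}, apart from the handle addition lemma \cite{Jac:84} in (i).

\begin{lemma}\label{lm:curves}
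Let $H$ be a genus two handlebody, and let $c,c_1,c_2\subset\partial H$ be curves that are non-trivial in $H$, with $c_1\cap c_2=\emptyset$.
\begin{enumerate}
\item The curve $c$ is disk-busting if and only if it is neither primitive nor a power. In that case $H[c]$ is $\partial$-irreducible.
\item The curve $c$ is a power if and only if $H$ is obtained from a handlebody by attaching a root along $c$. Attaching a root to $H$ along $c$ yields a handlebody if and only if $c$ is primitive.
\item Attach roots along both $c_1$ and $c_2$, or else glue one solid torus to $H$ along neighborhoods of $c_1$ and $c_2$, each winding at least twice around it. If the result is a genus two handlebody, then $c_1,c_2$ are basic.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem 3]{AraRamRod:23}}]\label{teo:three}
Two parallel essential curves in the boundary of a genus two handlebody bound at most three mutually disjoint, non-parallel, incompressible, separating twice-punctured tori in it.
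\end{theorem}

The count includes a $\partial$-parallel torus.

\begin{definition}
Let $d$ be a disk-busting curve of a genus two handlebody $H$. A \emph{Seifert disk} for $(H,d)$ is a separating disk that meets $d$ twice. Each side of it contains a unique non-separating curve that misses $d$, and these two curves are its \emph{fibers}.
\end{definition}

In a basis adapted to a Seifert disk, $d=x^ay^b$ with $a,b\geq2$, and the fibers are the powers $x^a$ and $y^b$. Together with $d$ they cut $\partial H$ into two pairs of pants.

\subsection*{Annuli in handlebody exteriors}
Let $V\subset\sphere$ be a genus two handlebody whose exterior $E(V)$ is $\partial$-irreducible and atoroidal. An essential annulus in $E(V)$ is of \emph{type $4$-$1$} if its two boundary curves are parallel to a disk-busting curve of $V$.

The exterior is of \emph{type $\Kl$} if its JSJ-pieces are a solid torus and an I-bundle over a once-punctured Klein bottle. In that case, let $\beta$ be the two-sided non-separating curve in the base. The one-sided curves $\gamma_j$, $j\in\mathbb Z$, meet $\beta$ once, and $\gamma_j$ is obtained from $\gamma_0$ by $j$ twists along $\beta$. Denote by $l_1\cup l_2$ the boundary of the annulus over $\beta$, by $d_j$ the boundary of the M\"obius band over $\gamma_j$, and by $A_j$ the frontier of a regular neighborhood of that band. Thus $d_j$ meets each $l_i$ once, and is obtained from $d_0$ by twisting $j$ times along each of $l_1,l_2$.

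\begin{theorem}[{\cite{KodOza:15}, \cite{KodOzaWan:24}}]\label{teo:annuli}
Let $V$ be as above, and let $A\subset E(V)$ be an essential annulus.
\begin{enumerate}
\item If the components of $\partial A$ are not parallel in $\partial V$, then some essential disk of $V$ misses $\partial A$. If neither component bounds a disk in $V$, the disk can be chosen to separate them.
\item If $A$ is of type $4$-$1$ with boundary parallel to $d$, then $A$ is non-characteristic, and cuts $E(V)$ into a genus two handlebody $W$ and a solid torus whose core is an Eudave-Mu\~noz knot. Both $(V,d)$ and $(W,d)$ admit Seifert disks, and at least one of $E(V),E(W)$ is of type $\Kl$.
\item If $E(V)$ is of type $\Kl$, its separating essential annuli are the characteristic annulus and the annuli $A_j$. All but finitely many $A_j$ are of type $4$-$1$. The curves $l_1,l_2$ are non-trivial in $V$ and are separated by a disk.
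\end{enumerate}
\end{theorem}

Part (i) is the classification recalled in \cite[Section 2]{KodOzaWan:24}. Part (ii) is contained in \cite[Lemma 4.1, Theorem 4.3]{KodOzaWan:24} and their proofs, which rest on \cite{GorLue:04}. Indeed, removing the M\"obius band from either exterior leaves an I-bundle over a pair of pants with two roots, and the vertical disk between the roots is a Seifert disk. Part (iii) is \cite[Sections 3.1 and 5.3, Theorem 2.5]{KodOzaWan:24}.

\subsection*{Convention}
Manifolds and maps are piecewise linear, and $\rnbhd{\cdot}$ denotes a regular neighborhood. A \emph{disk in} a $3$-manifold is an essential properly embedded disk. Curves on a surface are placed pairwise in minimal position. We write $\geoint(a,b)$ and $a\cdot b$ for geometric and algebraic intersection numbers. A manifold is \emph{toroidal} if it contains an embedded incompressible torus that is not $\partial$-parallel.

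From now on, $K$ is a hyperbolic knot, and we assume for a contradiction that $T_1,\dots,T_6\subset E(K)$ violate Theorem \ref{teo:main}. The torus $T_i$ cuts $E(K)$ into $V_i$ and $W_i$, labeled so that $V_1\subset\dots\subset V_6$, and $R_i$ is the region between $T_i$ and $T_{i+1}$. No $R_i$ is a product.

Since the slope is integral, $\rnbhd K$ can be absorbed into either side. We thus regard $\sphere$ as $V_i\cup W_i$, with $K$ a non-separating curve on the common genus two boundary. As $T_i$ is incompressible, $K$ meets every disk in $V_i$ or $W_i$. It meets each one at least twice, for a disk meeting $K$ once can be banded to itself to give a disk missing $K$.

\section{Disks and roots}\label{sec:disks}

\begin{lemma}\label{lm:basic}
Let $T\subset E(K)$ be an essential twice-punctured torus with an integral slope.
\begin{enumerate}
\item A submanifold of $E(K)$ that is bounded by a torus and contains a loop essential in $E(K)$ is a solid torus, unless it is isotopic to $E(K)$. In particular, two disjoint roots in $E(K)$ are never attached along essential curves joined by an annulus outside them, and no root is attached along $K$.
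\item Each side of $T$ is atoroidal, and is either a handlebody or $\partial$-irreducible. At least one side is a handlebody.
\item Neither side of $T$ contains an annulus joining $K$ to an essential curve in $T$ that is not parallel to $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the torus is compressible or $\partial$-parallel. If it compresses outward, the submanifold lies in a ball, which is excluded. Two roots joined by an annulus form a Seifert manifold over a disk with two exceptional fibers, and a root along $K$ makes $K$ a cable knot.

An incompressible torus in a side of $T$ would be essential in $E(K)$. Hence a $\partial$-reducible side is a handlebody. Since $\sphere$ contains no closed incompressible surface of positive genus, (ii) follows.

Suppose a side contains an annulus as in (iii). If that side is a handlebody, a $\partial$-compression of the annulus gives a disk missing $K$. Otherwise Theorem \ref{teo:annuli}(i) gives a disk missing $K$ on the other side. Both are impossible.
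\end{proof}

By Theorem \ref{teo:three}, neither $V_4$ nor $W_3$ is a handlebody. Therefore
\[
V:=V_3\quad\text{and}\quad W:=W_4
\]
are handlebodies, and their exteriors are $\partial$-irreducible and atoroidal. We call $R:=R_3$ the \emph{middle region}.

\begin{lemma}\label{lm:leaves}
Let $H=H^-\cup U$ be an irreducible manifold obtained by attaching a root $U$ along a curve $c$ that is non-trivial in $H^-$, and let $D$ be a disk in $H$. If $\partial D$ misses $c$, then $D$ can be isotoped into $H^-$. Otherwise, the annulus $H^-\cap U$ cuts off from $D$ at least two outermost subdisks, called \emph{leaves}. Each leaf is a disk in $H^-$ that meets $c$ at most once. If there are exactly two leaves and one of them meets $c$, then $U$ has order $2$.
\end{lemma}
\begin{proof}
Remove the circles of intersection with the incompressible annulus $H^-\cap U$. The curve $\partial D$ crosses $U\cap\partial H$ in spanning arcs. An outermost subdisk lying in $U$ would thus be a meridian disk meeting $c$ once, so every outermost subdisk lies in $H^-$. It is essential there because $\partial D$ and $c$ form no bigon.

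If there are only two leaves, each component of $D\cap U$ meets $H^-$ in two arcs. Next to a leaf that meets $c$, one of these arcs is spanning, and hence so is the other. That component is a meridian disk of $U$ meeting $c$ twice.
\end{proof}

\begin{lemma}\label{lm:count}
Let $k\subset\sphere$ be a non-trivial knot. Let $S\subset E(k)$ be an incompressible, possibly disconnected surface with an integral slope, whose boundary cuts $\partial E(k)$ into annuli $a_1,\dots,a_s$. Consider the disks in the complementary regions of $S$ whose boundary alternates between spanning arcs of these annuli and essential arcs of $S$. Suppose that every such disk in the region containing $a_j$ has at least $m_j$ spanning arcs. Then
\[
\sum_{j=1}^s\Bigl(1-\frac{2}{m_j}\Bigr)<2 .
\]
\end{lemma}
\begin{proof}
Put $k$ in thin position. By \cite[Lemma 4.4]{Gab:87} (see also \cite{GorLue:87}), some level sphere $Q$ meets $k$ and has all its arcs of intersection with $S$ essential in $S$. We may remove the circles of intersection that bound disks in $Q-k$.

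The arcs form a graph in $Q$ with vertices $Q\cap k$, and each vertex has one corner in each $a_j$. Take an innermost component, with $v$ vertices. All but one of its faces are disks as in the statement, so it has at most $1+v\sum_j 1/m_j$ faces. It has $sv/2$ edges. Euler's formula gives $v\bigl(1-\frac s2+\sum_j \frac1{m_j}\bigr)\geq 1$.
\end{proof}

\section{Product disks}\label{sec:product}

\subsection{Blocks}
A \emph{block} is an irreducible manifold $H$ with genus two boundary, together with \emph{sutures} that cut $\partial H$ into two incompressible \emph{sides}. In a \emph{torus block}, there is one suture $\delta$, and the sides are once-punctured tori. In a \emph{pants block}, there are three sutures $K,c_1,c_2$, and the sides are pairs of pants.

A block is \emph{trivial} if it is the product of a side with an interval. A \emph{product disk} is a disk meeting the sutures twice. Gluing two blocks along a side gives their \emph{stack}. A \emph{root block} is a trivial torus block with a root attached along a non-separating curve of a side; either side may be used. By Lemma \ref{lm:leaves}, the product disks of a root block miss that curve.

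\begin{lemma}\label{lm:stack}
Let $H$ be the stack of blocks $H_1,H_2$.
\begin{enumerate}
\item If $H$ is $\partial$-reducible, then $H_1$ or $H_2$ has a product disk. If $H$ has a product disk, then both do.
\item A non-trivial torus block with a product disk, lying in some $V_i$ or $W_i$, is a root block. A stack of two non-trivial torus blocks lying there has no product disk.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a disk in $H$ meet the common side minimally. An outermost subdisk is a product disk of $H_1$ or $H_2$. If the disk is itself a product disk, it is cut by one arc into two product disks. This proves (i).

For (ii), a neighborhood of the suture and a product disk is an I-bundle over a pair of pants. The rest of the block is bounded by a torus, so it is a solid torus by Lemma \ref{lm:basic}(i). If a product disk ran through two root blocks, the two roots would be attached along the same curve of the common side, contrary to Lemma \ref{lm:basic}(i).
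\end{proof}

A \emph{square} in a torus block is a disk meeting $\delta$ four times.

\begin{lemma}\label{lm:square}
Let $H$ be a handlebody that is a torus block, and let $S\subset H$ be a square. Then some side contains a non-separating curve missing $S$. If such a curve $f$ is primitive, then $H$ has a product disk. Otherwise $f$ is a power, and $H$ is the stack of a root block along $f$ and a block with a product disk.
\end{lemma}
\begin{proof}
Label the points of $\partial S\cap\delta$ cyclically by $1,2,3,4$. Two disjoint essential arcs in a once-punctured torus are parallel exactly when their endpoints are unlinked. Since $\partial S$ is connected, the two sides pair the points differently, so the arcs are parallel on at least one side.

Consider such a side, and suppose its pairing is $(14)(23)$. The complement of the arcs contains an annulus with core $f$, which meets $\delta$ in the segments $[2,3]$ and $[4,1]$. On the other side the pairing is $(13)(24)$ or $(12)(34)$, and in both cases these two segments lie on one complementary region. Hence some curve misses $\partial S$, meets $f$ once, and meets $\delta$ twice.

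The curve $f$ lies on a solid torus cut off by $S$. If $f$ is a longitude of it, then twisting the above curve along $f$ gives a meridian, which bounds a product disk. If not, split off a root along $f$, and apply the same argument to the remaining block.
\end{proof}

\subsection{Layers}\label{subsec:layers}
A \emph{layer} is the region between two disjoint essential twice-punctured tori $T,T'$ with our slope, when it meets $\partial E(K)$ in two annuli, the \emph{vertical annuli}. A \emph{product disk} of the layer meets them in two spanning arcs, and meets each of $T,T'$ in an essential arc. A \emph{root layer} is $T\times I$ with a root attached along a non-separating curve $c\subset T$. By Lemma \ref{lm:leaves}, its product disks miss $c$.

An essential arc in $T$ either joins the two boundary components, or is a non-separating loop, or is a separating loop. Suppose a product disk has a separating loop on $T$. A neighborhood of the disk and the vertical annulus it meets has two frontier annuli, and one of them ends on a curve of $T$ parallel to $K$. By Lemma \ref{lm:basic}(iii), its end on $T'$ is parallel to $K$ too. By Lemma \ref{lm:basic}(i), the solid torus it cuts off is a product. The layer then has a product disk joining the two vertical annuli.

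Thus a layer with a product disk has one of the following two forms, where $\alpha$ denotes the arc of the disk on $T$, and $P$ is a pair of pants.
\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item The arc $\alpha$ joins the two sides of $K$. The layer is the union of $P\times I$ and a torus block $G$ with suture $\delta=\partial\rnbhd{K\cup\alpha}$.
\item The arc $\alpha$ is a non-separating loop, and its complement in $T$ is a pair of pants bounded by $K,c_1,c_2$. The layer is the union of $P\times I$ and a pants block $G$.
\end{enumerate}
In both cases $G$ is trivial only if the layer is a product. The two components of the complement of the layer in $E(K)$ are blocks with the same sutures. In (I), their side $\rnbhd{K\cup\alpha}$ is incompressible, since otherwise $\delta$ would bound a disk. Absorbing $P\times I$ and $\rnbhd K$, we see $\sphere$ as a cyclic stack of three blocks.

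\begin{lemma}\label{lm:pants}
Suppose a non-trivial pants block arising in this way has a product disk. Then either it is a trivial block with roots attached along one or both of $c_1,c_2$, or it is \emph{twisted}. The latter means that it is a trivial block with one solid torus glued along neighborhoods of both $c_1$ and $c_2$.
\end{lemma}
\begin{proof}
Remove a neighborhood of the product disk and the sutures it meets. By Lemma \ref{lm:basic}(i), what remains consists of solid tori. If the disk joins two different sutures, there is one solid torus, along the third suture. If it meets one suture twice, then there is a solid torus along each of the other two sutures, or a single one along both. By Lemma \ref{lm:basic}(i) and (iii), a solid torus along $K$ is a product and meets no other suture.
\end{proof}

\section{Handlebodies with three tori}\label{sec:three}

\begin{lemma}\label{lm:bigon}
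Let $H$ be a genus two handlebody, $K\subset\partial H$ a non-separating disk-busting curve with $H[K]$ toroidal, and $c$ a primitive curve missing $K$. If a disk $D$ in $H$ meets $K$ twice, then $\geoint(\partial D,c)\geq2$, and $K$ is zero in $H_1(H;\mathbb Z_2)$.
\end{lemma}
\begin{proof}
If $D$ separates, then $K=x^ay^b$. If $D$ does not separate and the two points have the same sign, then $K=tx^atx^b=(tx^a)^2x^{b-a}$. In both cases $H[K]$ is Seifert fibered over a disk with at most two exceptional fibers, and so is not toroidal.

Hence $D$ is non-separating and the signs differ. Then $\partial D$ meets $\partial H-K$ in two non-separating loops, one at each end. They cut $\partial H-K$ into two annuli, whose cores lie on the solid torus cut off by $D$ and wind the same number $k$ of times around it. Thus $K=tx^kt^{-1}x^{\pm k}$, which is zero mod $2$.

Since $H[K]$ is toroidal, $k\geq2$, and so $c$ is neither of the two cores. Hence $c$ meets $\partial D$. The two loops are parallel in the torus $\partial H[K]$, so the number of intersection points is even.
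\end{proof}

The list of cases in the next proof parallels Kobayashi's description of toroidal manifolds of Heegaard genus two \cite{Kob:84}. The first paragraph of Case $1$ is essentially \cite[Corollary 3.10]{Val:19}.

\begin{proposition}\label{prop:structure}
The handlebody $V$ is obtained from a handlebody $V^-$ by attaching a root along a primitive curve $c_V$ missing $K$, in such a way that $V^-[K]$ is toroidal. Every disk in $V$ meets $K$ at least six times. The same holds for $W$, with a handlebody $W^-$ and a curve $c_W$.
\end{proposition}
\begin{proof}
Take a disk in $V$ meeting $T_1$ minimally. An outermost subdisk cannot lie in $V_1$, where it would meet $K$ once. So it is a product disk of the layer $R_1\cup R_2$, and it meets $T_2$ in one arc. By Section \ref{subsec:layers}, $V$ is a stack of three blocks $H_1=V_1$, $H_2$, $H_3$. All three are handlebodies. They are non-trivial, because $K$ is not primitive in $V_1$, and $R_1,R_2$ are not products.

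\subsubsection*{Case $1$: torus blocks}
By Lemma \ref{lm:stack}, neither $H_1\cup H_2$ nor $H_2\cup H_3$ has a product disk, and hence $H_1$ and $H_3$ are root blocks. Let $F_K$ be the side of $V$ containing $K$. Regard the root of $H_1$ as attached along a curve $f\subset F_K$, and that of $H_3$ along a curve $c_V$ in the other side. The product disk of $H_1$ meets $K$ in $q:=|K\cdot f|$ points, so $q\geq2$.

Set $V^-:=H_1\cup H_2$. Then $V^-[K]=H_1[K]\cup H_2[\delta]$, and both pieces are $\partial$-irreducible by Lemma \ref{lm:curves}(i). Suppose $H_2[\delta]$ were the product of a torus and an interval. Then $\delta$ would be the commutator of a basis \cite[Section 4.4]{MagKarSol:66}, and $H_2$ would have a product disk by \cite{Zie:70}. So $H_2$ would be a root block and $H_2[\delta]$ a cable space, a contradiction. Hence $V^-[K]$ is toroidal.

We claim that every disk $D$ in $V$ meets $\delta$ at least eight times. If $D$ meets $f$ or $c_V$, it has two leaves, each meeting $\delta$ at least four times. Otherwise $D$ can be pushed into $H_2$, off both roots. It separates, since by Lemma \ref{lm:basic}(i) a solid torus cannot contain both roots. Its arcs on each side are parallel, so their number is even. If there were only two on each side, the disks of $H_2$ dual to the primitive curves $f$ and $c_V$ would be two non-parallel product disks, and $H_2$ would be trivial. This proves the claim.

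Thus $\partial D$ has at least four arcs in $F_K$. Cut $D$ along the side between $H_1$ and $H_2$. The outermost subdisks are product disks of $H_1$, so at least two of the arcs are parallel to $f$, and each of these meets $K$ in $q$ points. Every other arc is disjoint from them, so its slope has distance at most one from $f$, and it meets $K$. Hence $\geoint(\partial D,K)\geq 2q+2\geq6$.

\subsubsection*{Case $2$: pants blocks}
By Lemma \ref{lm:stack}(i), at most one of the three blocks has no product disk. The others contribute solid tori as in Lemma \ref{lm:pants}, and these can be slid along the sutures.

By Lemma \ref{lm:basic}(i), no suture carries two roots. If one block is twisted, then $c_1,c_2$ are joined by an annulus, and at most one of the solid tori has order greater than one. Two twisted blocks are impossible, since their annuli would close up to a surface in $\sphere$ that some loop meets exactly once.

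It follows that exactly one block $H$ has no product disk. Moreover, $V$ is obtained from $H$ by one of the two operations in Lemma \ref{lm:curves}(iii), so $c_1,c_2$ are basic in $H$. Thus $H$ is the exterior of a rational tangle, and $H[K]$ is the exterior of a $2$-bridge knot with meridians $c_1,c_2$. The unique disk of $H$ missing $c_1\cup c_2$ meets $K$ in $2a$ points, where the odd number $a$ is the determinant of that knot. Since $H$ has no product disk, $a\geq3$.

Both $c_1$ and $c_2$ are powers in $V$. Take either one as $c_V$, and split off its root to obtain $V^-$. Then $V^-[K]$ is the union of the non-trivial knot exterior $H[K]$ and a $\partial$-irreducible Seifert manifold that is not a collar. Hence it is toroidal.

A disk in $V$ that misses $c_1\cup c_2$ meets $K$ in $2a\geq6$ points. A disk that meets $c_1$ or $c_2$ has two leaves, and each meets $K$ at least three times by Lemma \ref{lm:bigon}.
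\end{proof}

Note that $K$ is disk-busting in $V^-$, and that $V$ is the union of $V^-$ and a root layer. The same applies to $W$, as does the next lemma.

\begin{lemma}\label{lm:delta}
Let $\alpha\subset\partial V$ be an arc that joins the two sides of $K$ and misses $c_V$, and set $\delta:=\partial\rnbhd{K\cup\alpha}$. Then the torus block $(V^-,\delta)$ has no product disk and no square missing $c_V$. Every disk in $V$ meets $\delta$ at least six times.
\end{lemma}
\begin{proof}
If there were a product disk, $V^-[\delta]$ would be a cable space or the product of a torus and an interval. Its Dehn filling $V^-[K]$ would then not be toroidal. The claim on squares follows from Lemma \ref{lm:square}. Finally, a disk in $V$ either can be pushed into $V^-$ off $c_V$, or has two leaves, each meeting $\delta$ at least four times.
\end{proof}

\section{The middle region}\label{sec:middle}

\begin{lemma}\label{lm:through}
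If no disk in $W^-$ meets $K$ twice, then $R$ has a product disk missing $c_W$. The same holds for $V^-$ and $c_V$. At least one of the two hypotheses is satisfied.
\end{lemma}
\begin{proof}
Let $S$ be the union of $T_3$ and the frontier of $W^-$ in $E(K)$. Its complementary regions are $V$, $W^-$, and a layer $L$ that is the union of $R$ and a root layer. A disk in $L$ as in Lemma \ref{lm:count} has an even number of spanning arcs. If $L$ has no product disk, then by Proposition \ref{prop:structure} the sum in Lemma \ref{lm:count} can be taken to be
\[
\Bigl(1-\frac26\Bigr)+2\Bigl(1-\frac24\Bigr)+\Bigl(1-\frac23\Bigr)=2,
\]
which is impossible. So $L$ has a product disk. It splits along $T_4$ into product disks of $R$ and of the root layer, and the latter misses $c_W$.

If both hypotheses failed, then by Lemma \ref{lm:bigon} the non-separating curve $K$ would be zero mod $2$ on both sides of $\partial V$. This contradicts the Mayer-Vietoris sequence of $\sphere$.
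\end{proof}

\begin{proposition}\label{prop:middle}
The middle region $R$ is a root layer.
\end{proposition}
\begin{proof}
Interchanging $V$ and $W$ if necessary, we may assume that no disk in $W^-$ meets $K$ twice. Then $R$ has a product disk missing $c_W$. It can be taken of form (I) or (II) in Section \ref{subsec:layers}, still missing $c_W$. So $\sphere$ is a cyclic stack of $V$, a non-trivial block $G$, and $W$.

\subsubsection*{Case $1$: torus blocks}
If $G$ has a product disk, it is a root block and we are done, so assume it has none. The three sides are incompressible Seifert surfaces of the knot $\delta$, which is therefore non-trivial. We apply Lemma \ref{lm:count} to their union. By Lemma \ref{lm:delta}, every disk in $W$ meets $\delta$ at least six times.

\subsubsection*{Case $1.1$: $c_V$ misses $\delta$}
Every disk in $V$ also meets $\delta$ at least six times. Neither $V^-$ nor $W^-$ has a product disk, so their stack is $\partial$-irreducible by Lemma \ref{lm:stack}(i). Its exterior $Y$ is the stack of a root block, $G$, and another root block.

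Suppose $G$ has a square. Then $G$ is $\partial$-reducible and atoroidal, and hence a handlebody. By Lemma \ref{lm:square}, it is a stack of two non-trivial blocks. So $Y$ is a stack of two halves, each made of two non-trivial blocks, and $Y$ is $\partial$-irreducible by Lemma \ref{lm:stack}. This is impossible in $\sphere$.

Thus every disk in $G$ meets $\delta$ at least six times. The sum in Lemma \ref{lm:count} is then $3\cdot\frac23=2$, a contradiction.

\subsubsection*{Case $1.2$: $c_V$ meets $\delta$}
Write $R=(P\times I)\cup G$, and regard $P$ as a subsurface of $T_3$. Every essential arc of $T_3$ lying in $P$ meets $c_V$, for otherwise $c_V$ would miss $\delta$. Every product disk of $R$ can be isotoped into $P\times I$, since otherwise it would meet $G$ in product disks.

By Lemma \ref{lm:through}, some disk in $V^-$ therefore meets $K$ twice. By Lemma \ref{lm:bigon}, every disk in $V^-$ meets $K$ an even number of times, and one that meets $c_V$ at most once meets $K$ at least four times.

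Let $D$ be a disk in $V$. At least six arcs of $\partial D\cap T_3$ miss $c_V$. This follows from Proposition \ref{prop:structure} if $D$ misses $c_V$; otherwise each of two leaves supplies three such arcs. None of these arcs lies in $P$, so $\geoint(\partial D,\delta)\geq12$. The sum in Lemma \ref{lm:count} is then $\frac56+\frac12+\frac23=2$, a contradiction.

\subsubsection*{Case $2$: pants blocks}
Since $c_W$ misses the product disk, it is one of the sutures, say $c_1$. Let $U$ be the root of $W$ along it.

\subsubsection*{Case $2.1$: $G$ has no product disk}
The pants block $W^-$ has none either, since a product disk meets $K$ at most twice. Slide $U$ along $c_1$ from $W$ to $V$. Then $\sphere$ is the union of $V\cup U$ and the stack $G\cup W^-$. The latter is $\partial$-irreducible by Lemma \ref{lm:stack}(i), so $V\cup U$ is a handlebody by Lemma \ref{lm:basic}(ii). It contains $T_1,T_2,T_3$ and a parallel copy of its own frontier, contrary to Theorem \ref{teo:three}.

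\subsubsection*{Case $2.2$: $G$ is twisted}
The curves $c_1,c_2\subset\partial V$ are joined by an annulus in $E(V)$. By Theorem \ref{teo:annuli}(i), a disk in $V$ separates them, so each is primitive or a power. Both are joined by annuli to the root $U$, so by Lemma \ref{lm:basic}(i) neither is a power. Hence they are basic, and $V[K]$ is the exterior of a $2$-bridge knot or of the trivial knot. Such an exterior is not toroidal \cite{Sch:54}, whereas $V[K]$ is the union of $V^-[K]$ and a cable space. This is a contradiction.

By Lemma \ref{lm:pants}, the only remaining possibility is that $G$ is a trivial block with roots. By Lemma \ref{lm:basic}(i) there is just one, along $c_2$, and $R$ is a root layer.
\end{proof}

\section{Type $4$-$1$ annuli}\label{sec:fourone}

Let the root $U$ of the middle region be attached along the curve $d$. Absorbing the product part of $R$, we have
\[
\sphere=V\cup U\cup W,
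\]
where $V\cap W$ is the twice-punctured torus obtained by cutting $\partial V$, or $\partial W$, along $d$. It contains $K$.

The curve $d$ is not primitive in $V$, since $V_4$ is not a handlebody. It is not a power, by Lemma \ref{lm:basic}(i). So $d$ is disk-busting in $V$, and likewise in $W$. Therefore $U\cap W$ is a type $4$-$1$ annulus in $E(V)$.

The situation is symmetric in $V$ and $W$, and we no longer use the choice made in Section \ref{sec:middle}. By Theorem \ref{teo:annuli}(ii), both $(V,d)$ and $(W,d)$ admit Seifert disks, and we may assume that $E(V)$ is of type $\Kl$. Number the curves $d_j$ so that $d=d_0$.

\subsection{Fibers}
Let $D\subset V$ be the disk that separates $l_1$ from $l_2$. It cuts $V$ into two solid tori, and cuts $\partial V$ into once-punctured tori $F_1\supset l_1$ and $F_2\supset l_2$.

\begin{lemma}\label{lm:family}
The disk $D$ is a Seifert disk for $(V,d)$.
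\end{lemma}
\begin{proof}
For large $j$, the annulus $A_j$ is of type $4$-$1$, so $(V,d_j)$ has a Seifert disk $\Delta_j$. Suppose $\Delta_j$ meets $D$ essentially. An outermost subdisk of $\Delta_j$ is a meridian disk of one of the two solid tori, so $\partial\Delta_j$ contains an arc of meridional slope in some $F_i$.

One arc of $d_j\cap F_i$ is obtained from a fixed arc by $j$ twists along $l_i$, and $l_i$ is not meridional. For large $j$, it therefore meets every arc of meridional slope more than twice. This contradicts $\geoint(\partial\Delta_j,d_j)=2$.

Hence $\Delta_j$ misses $D$, and the two separating disks are parallel. The twists along $l_1,l_2$ fix $\partial D$, so $\geoint(\partial D,d)=\geoint(\partial D,d_j)=2$.
\end{proof}

Denote by $\varphi_i\subset F_i$ the fibers of $D$. The single arc $d\cap F_i$ meets $l_i$ once, so $\varphi_i$ meets $l_1\cup l_2\cup d$ in exactly one point.

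\begin{lemma}\label{lm:fibers}\hfill
\begin{enumerate}
\item If $g$ is a power in $W$ that misses $d$, then $\geoint(g,\varphi_i)=1$ for $i=1,2$.
\item If $f$ is a power in $V$ that misses $d$, then $(V,d)$ has a Seifert disk with fibers $f$ and $\varphi$, where $\varphi$ is $\varphi_1$ or $\varphi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The frontier of the root of $g$ is a separating essential annulus in $E(V)$. By Theorem \ref{teo:annuli}(iii), $g$ is some $d_j$, or is parallel to the boundary of the characteristic annulus.

In the former case, $\gamma_j$ is disjoint from $\gamma_0$ and distinct from it, so $j=\pm1$. The curve $d_{\pm1}$ is obtained from $d$ by one twist along each $l_i$, and hence meets $\varphi_i$ once.

In the latter case, the complement in $\partial V$ of an annular neighborhood of $g$ is $\rnbhd{l_1\cup l_2\cup d}$, so $\geoint(g,\varphi_i)\leq1$. The curves $l_1\cup l_2$ separate this neighborhood, and $\varphi_i$ meets them once. So $\varphi_i$ cannot be isotoped into it, and $\geoint(g,\varphi_i)=1$.

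(ii) If $f$ misses $D$, it is one of the $\varphi_i$, and $D$ is the required disk. Otherwise, split off the root along $f$, and consider the leaves of $D$. A leaf that misses $f$ is a disk in $V$, and so meets $d$ at least twice. A leaf that meets $f$ once also meets $d$, for otherwise banding it to itself along $f$ gives a disk in $V$ missing $d$. Hence there are exactly two leaves, each meeting $f$ and $d$ once. By Lemma \ref{lm:leaves}, the root has order $2$. In particular, a power of order at least $3$ that misses $d$ is one of the $\varphi_i$.

The boundary of a leaf meets the $4$-punctured sphere complementary to $f\cup d$ in two arcs, each joining $f$ to $d$. Let $\varphi$ be the essential curve there that misses both arcs. The leaf is a product disk for the sutures $f,d,\varphi$. So $V$ is an I-bundle over a pair of pants with solid tori attached along $f$ and $\varphi$, and the disk between them is a Seifert disk. Write $d=x^2y^b$ with $\varphi=y^b$ and $b\geq2$.

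Since $d$ bounds a M\"obius band in $E(V)$, it is non-zero in $H_1(V;\mathbb Z_2)$. So $b$ is odd, and $\varphi$ is one of the $\varphi_i$.
\end{proof}

\subsection{Position of the knot}
The next lemma is stated for $V$, with $c:=c_V$. Its proof uses only Section \ref{sec:three} and the existence of a Seifert disk, so it holds equally for $W$.

\begin{lemma}\label{lm:position}
One of the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The curves $K,c,d$ are disjoint and bound a pair of pants in $\partial V$.
\item A curve $\delta$ cuts $\partial V$ into once-punctured tori $F_K\supset K$ and $F\supset c\cup d$. Moreover, $\geoint(c,d)=1$, every Seifert disk for $(V,d)$ meets $c$, and $F_K$ contains a power $f$ with $|K\cdot f|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be a Seifert disk. At least four arcs of $\partial\Delta-K$ miss $c$. This follows from Proposition \ref{prop:structure} if $\Delta$ misses $c$; otherwise each of two leaves supplies two such arcs, by Lemma \ref{lm:bigon}. At most two arcs meet $d$, so some essential arc misses both $c$ and $d$. The curves $K,c,d$ are pairwise non-parallel. If the arc is a non-separating loop, we obtain (a). Otherwise we obtain $\delta$ as in (b), with $\geoint(c,d)\geq1$.

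Suppose the latter, and let $\Delta$ be any Seifert disk. Every arc of $\partial\Delta\cap F$ that misses $c$ meets $d$ in $\geoint(c,d)$ points, so there are at most two such arcs. If $\Delta$ missed $c$, it would be a product disk or a square of $V^-$ missing $c$, contrary to Lemma \ref{lm:delta}. So $\Delta$ meets $c$.

A leaf that meets $\delta$ in $2k$ points contains $k-1$ arcs of $\partial\Delta\cap F$ missing $c$, and $k\geq2$ by Lemma \ref{lm:delta}. Since there are at least two leaves, $\geoint(c,d)=1$ and each leaf is a square. By Lemma \ref{lm:delta} again, each leaf meets $c$ once, and so its two arcs on the side containing $c$ are not parallel.

By Lemma \ref{lm:square}, $F_K$ contains a power $f$, and $V^-$ is the stack of a root block along $f$ and a block with a product disk. We have $K\neq f$, as $K$ is disk-busting. If $|K\cdot f|=1$, then attaching a $2$-handle along $K$ turns the root block into a solid torus. Then $V^-[K]$ is a Dehn filling of a cable space, and is not toroidal. Hence $|K\cdot f|\geq2$.
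\end{proof}

\subsection{On Theorem \ref{teo:main}}
Apply Lemma \ref{lm:position} to $V$, and set $f:=c$ in case (a). In either case, $f$ is a power in $V$ that misses $d$. Let $g$ be the corresponding power in $W$. By Lemma \ref{lm:fibers}, $(V,d)$ has a Seifert disk $\Delta$ with fibers $f,\varphi$, and
\begin{equation}\label{eq:once}
\geoint(g,\varphi)=1.
\end{equation}
Since $f,\varphi,d$ bound a pair of pants and $g$ misses $d$, we also have $|f\cdot g|=1$.

If (a) holds for $V$, then $K$ is homologous to $\pm f\pm d$, so $|K\cdot g|=1$. But Lemma \ref{lm:position} for $W$ shows that $|K\cdot g|$ is either $0$ or at least $2$. The same argument excludes (a) for $W$. Hence (b) holds on both sides. Let $\delta,F_K,F$ be as in (b) for $V$. Let $\delta'\subset V\cap W$ be the corresponding curve for $W$; it bounds a once-punctured torus containing $K\cup g$. We have
\begin{equation}\label{eq:two}
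|K\cdot f|\geq2,\qquad |K\cdot g|\geq2 .
\end{equation}
Set $\nu:=\geoint(c,\varphi)$ and $n:=\geoint(f,g)$. Both are odd: the first because $c$ misses $f$ and meets $d$ once, and the second because $|f\cdot g|=1$.

\medskip
\centerline{\bf Claim: $\nu\geq3$.}
\medskip

Write $d=x^ay^b$ with $f=x^a$ and $\varphi=y^b$. On the side of $\Delta$ containing $\varphi$, there is a curve $c_0$ that meets each of $\varphi$ and $d$ once. If $\nu=1$, then $c$ and $c_0$ have the same intersection numbers with the pants decomposition $f\cup\varphi\cup d$. So $c$ is obtained from $c_0$ by twists along $\varphi$ and by $j$ twists along $d$, for some $j$. It then represents
\[
y^e(x^ay^b)^{\pm j},\qquad \gcd(e,b)=1 .
\]
Suppose $j\neq0$. As a cyclic word, this has $|j|$ syllables in $y$, all non-zero, and exactly one of them has an exponent different from $\pm b$ with the sign taken by the others. Such a word is not a proper power. Since $c$ is a power, $j=0$, and so $c$ misses $\Delta$. This contradicts Lemma \ref{lm:position}(b), and proves the claim.

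\subsubsection*{Case $1$: $\delta$ and $\delta'$ are isotopic}
Then $f,g\subset F_K$. The curve $\varphi$ misses $f$ and is not parallel to it, and it meets $g$. So it crosses $\delta$, and each of its arcs in $F_K$ is parallel to $f$ and meets $g$. By \eqref{eq:once}, there is only one such arc. Hence $\varphi$ has one arc in $F$. That arc is parallel to $d$, so it meets $c$ once. Thus $\nu=1$, contrary to the claim.

\subsubsection*{Case $2$: $\delta$ and $\delta'$ are not isotopic}
The arcs of $g-K$ are all parallel to one arc $\alpha'$, and $\delta'=\partial\rnbhd{K\cup\alpha'}$. So no arc of $g-K$ lies in $F_K$. In particular $g$ crosses $\delta$, and each arc of $g\cap F_K$ meets $K$ at most once.

Let $\mu$ be the number of arcs of $g\cap F_K$. By \eqref{eq:two}, we have $\mu\geq2$, and none of these arcs is parallel to $f$. Each therefore meets $f$, and $n\geq\mu$. The $\mu$ arcs of $g\cap F$ are parallel to $d$, so each meets $c$ once. Hence
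\begin{equation}\label{eq:upper}
2\leq\geoint(c,g)\leq n ,
\end{equation}
and in particular $n\geq3$.

Now consider either pair of pants bounded by $f,\varphi,d$. By \eqref{eq:once}, $g$ meets it in one arc from $f$ to $\varphi$ and $\frac{n-1}2$ essential arcs from $f$ to itself. The curve $c$ meets it in one arc from $d$ to $\varphi$ and $\frac{\nu-1}2$ essential arcs from $\varphi$ to itself. An essential arc from $f$ to itself meets an arc from $d$ to $\varphi$ at least once, and meets an essential arc from $\varphi$ to itself at least twice. Summing over the two pairs of pants, we obtain
\[
\geoint(c,g)\geq 2\cdot\frac{n-1}{2}\cdot\bigl(1+(\nu-1)\bigr)=(n-1)\nu\geq3(n-1)>n .
\]
This contradicts \eqref{eq:upper}, and Theorem \ref{teo:main} is proved.\qed

\subsubsection*{Proof of Corollary \ref{cor:surgery}}
The tori meet $E(K)$ in disjoint nested twice-punctured tori. Suppose one of these is compressible. The boundary of the compressing disk bounds a disk in the closed torus, containing one or both punctures. In the first case $K$ is trivial. In the second, the compression yields a closed torus in $E(K)$ that is incompressible after the surgery. Both are impossible for a hyperbolic knot. So the punctured tori are incompressible, and hence essential. They are mutually non-isotopic because the closed tori are, and Theorem \ref{teo:main} applies.\qed

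\end{document}
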